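# A short proof of Sun's theorem on Fleck quotients and Bernoulli numbers

Claude

*Autonomous unpublished manuscript*

2020 *Mathematics Subject Classification.* Primary 11B65; Secondary 11A07, 11B68.

**Abstract.** For a prime $p$ and integers $n>0$ and $r$, the Fleck quotient is the integer
$$F_p(n,r)=(-p)^{-\lfloor (n-1)/(p-1)\rfloor}\sum_{k\equiv r\ (\mathrm{mod}\ p)}\binom nk(-1)^k .$$
In 2006 Z.-W. Sun expressed $(F_p(m,r)-F_p(n,r))/(m-n)$ modulo $p$ through Bernoulli numbers when $p(p-1)$ divides $m-n\ne0$, by calculations in the $p$-adic cyclotomic field. We give a short, self-contained proof of his theorem, for all primes and all $m,n\geqslant0$. It consists of one binomial expansion of a symmetric Laurent polynomial, followed by the substitution $X=e^x$.

## 1. Introduction

Fix a prime $p$. For $n\in\mathbb N=\{0,1,2,\ldots\}$ and $r\in\mathbb Z$, put
$$C_p(n,r)=\sum_{k\equiv r\ (\mathrm{mod}\ p)}\binom nk(-1)^k .$$
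A theorem of A. Fleck from 1913 (cf. [D, p. 274]) bounds the $p$-adic order of this sum from below by $\lfloor (n-1)/(p-1)\rfloor$. For odd $p$ it contains C. Babbage's congruence $\binom{2p-1}{p-1}\equiv1\pmod{p^2}$ of 1819. The *Fleck quotient* is
$$F_p(n,r)=(-p)^{-\lfloor (n-1)/(p-1)\rfloor}C_p(n,r)+[\![n=0]\!],$$
where $[\![\cdot]\!]$ is $1$ on true statements and $0$ on false ones.

We write $\{a\}_d$ for the remainder of $a$ on division by $d$, and set
$$n^*=\{-n\}_{p-1},\qquad n_*=p-1-n^*.$$
Congruences between rational numbers are taken in the ring $\mathbb Z_{(p)}$ of fractions with denominator prime to $p$, and $[x^k]$ extracts the coefficient of $x^k$ from a formal power series. The Bernoulli numbers and the Bernoulli polynomials of order $\mu$ are defined by
$$\beta(x):=\frac{x}{e^x-1}=\sum_{k\geqslant0}B_k\frac{x^k}{k!},\qquad 
e^{tx}\beta(x)^\mu=\sum_{k\geqslant0}B_k^{(\mu)}(t)\frac{x^k}{k!},$$
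and $B_k^{(\mu)}$ means $B_k^{(\mu)}(0)$.

Z.-W. Sun and D. Wan [SW, Theorem 1.2] found that
$$F_p(n,r)\equiv\frac{(-1)^{n^*}}{n^*!}B_{n^*}^{(\{-n\}_p)}(-r)\pmod p. \tag{1.1}$$
They also showed that $F_p(n,r)$ modulo $p^b$ has period $p^b(p-1)$ in $n$ [SW, Corollary 1.7]. Sun then obtained the following refinement, which is the main theorem of [S].

**Theorem 1.1** (Sun [S, Theorem 1.1]). *Suppose that $m,n\in\mathbb N$ are distinct and congruent modulo $p(p-1)$. Put $\mu=\{-n\}_p$. For every $r\in\mathbb Z$,*
$$
\begin{aligned}
\frac{F_p(m,r)-F_p(n,r)}{m-n}
&\equiv\frac{(-1)^{n^*}}{n^*!}\sum_{1<k\leqslant n^*}\binom{n^*}{k}\frac{B_k}{k}B^{(\mu)}_{n^*-k}(-r)\\
&\equiv(-1)^{n_*-1}n_*!\sum_{1<k\leqslant n^*}\binom{n_*+k}{n_*}r^{n^*-k}\sum_{1<j\leqslant k}\binom kj\frac{B_j}{j}B^{(\mu)}_{k-j}\pmod p .
\end{aligned}\tag{1.2}
$$

The only earlier proof known to us is Sun's. It works in $\mathbb Z_p[\zeta_p]$ with a truncated logarithm $\pi$ of a primitive $p$th root of unity $\zeta_p$. A norm computation gives $\pi^{p-1}\equiv-p\pmod{p^2}$. Powers of $\zeta_p^a-1$ are then expanded by the multinomial theorem and a partition identity for higher-order Bernoulli numbers, and the resulting Gauss sums are evaluated modulo powers of $\pi$.

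Our proof needs none of these steps, and it assumes neither Fleck's theorem nor any result of [SW] or [S]. For odd $p$, increasing $n$ by $p-1$ amounts to multiplying by a fixed polynomial $U(X)$. We use two properties of $U$.

- The series $U(e^x)$ agrees with $\beta(x)$ modulo $p$ and $x^{p-1}$. This can be read off from the definition of $U$.
- The polynomial $U$ is palindromic, so up to a power of $X$ it equals $1+W$ with $(1-X)^2\mid W$. Because of this double zero, the terms $W^k$ with $k\geqslant p$ in $((1+W)^h-1)/h$ contribute nothing modulo $p$. When $p\mid h$, the remaining terms form a logarithm.

*Remark 1.1.* Several ingredients come from earlier work. Multiplication by $U$ is a polynomial form of the recurrence in [SW, Lemma 3.1], and the unit $U(\zeta_p)=-(1-\zeta_p)^{p-1}/p$ is used in [SW, Section 4] to prove periodicity. Our congruence (2.3) is equivalent by linearity to (1.1). Its proof shortens that of [SW, Section 3], from which we take the argument for (2.5) and the use of $p$th powers of series. Calculating modulo $X^p-1$ is a familiar route to bounds like Fleck's (compare [Wi]). Replacing $\zeta_p$ by $e^x$ and taking logarithms is Kummer's device (cf. [KL, Section 4.4]), as is making a unit real by means of a root of unity (cf. [Wa, Proposition 1.5]). The classical expansion (3.3) also occurs in the proof of [S, Lemma 2.2].

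To apply Theorem 1.1 at $r=0$, Sun used the following fact. It too has a brief proof by our method.

**Lemma 1.1** ([S, Lemma 1.1]). *If $n\in\mathbb N$ and $p-1\nmid n$, then $F_p(n,0)/n\in\mathbb Z_{(p)}$.*

Sun's deduction then gives the key congruence of [S, Theorem 1.2].

**Corollary 1.1** (Sun). *If $n\in\mathbb N$ and $n_*<p-2$, then*
$$\frac{F_p(pn,0)}{pn}\equiv\frac{n_*!}{n_*+1}B_{p-1-n_*}\pmod p .$$

*Proof.* Lemma 1.1 gives $F_p(p^2n,0)/(pn)\equiv0\pmod p$. Since $(pn)^*=n^*\geqslant2$ and $\{-pn\}_p=0$, Theorem 1.1 yields
$$\frac{F_p(pn,0)}{pn}\equiv\frac{F_p(p^2n,0)-F_p(pn,0)}{p^2n-pn}\equiv\frac{(-1)^{n^*}}{n^*!}\cdot\frac{B_{n^*}}{n^*}\pmod p .$$
Now use $n^*\equiv-(n_*+1)$ and Wilson's theorem in the form $(-1)^{n^*}/n^*!\equiv-n_*!\pmod p$. $\square$

Section 2 represents Fleck quotients by Laurent polynomials. Theorem 1.1 and Lemma 1.1 are derived from this in Section 3, independently of each other. The further results in Sections 4 and 5 of [S] are not treated here.

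## 2. A theorem on Laurent polynomials

Throughout this section $p$ is odd and $r\in\mathbb Z$ is fixed. Let $R=\mathbb Z_{(p)}[X,X^{-1}]$. For $g=\sum_k a_kX^k\in R$ put
$$\langle g\rangle=\sum_{k\equiv r\ (\mathrm{mod}\ p)}a_k .$$
This linear form depends only on $g$ modulo $X^p-1$, and $C_p(n,r)=\langle(1-X)^n\rangle$. Define
$$\Phi=1+X+\cdots+X^{p-1},\qquad U=\frac{\Phi-(1-X)^{p-1}}{p}. \tag{2.1}$$
We have $U\in\mathbb Z[X]$, because $(-1)^k\binom{p-1}{k}\equiv1\pmod p$ for $0\leqslant k<p$. Also $U(1)=1$ and $X^{p-1}U(1/X)=U(X)$.

**Theorem 2.1.** *For each $n\in\mathbb N$ there is $f_n\in\mathbb Z[X]$ with $f_n(1)=0$ such that*
$$F_p(n+(p-1)h,r)=\langle f_nU^h\rangle\qquad\text{for all }h\in\mathbb N \tag{2.2}$$
*and*
$$\langle f_ng\rangle\equiv(-1)^{n^*}[x^{n^*}]\,e^{-rx}\beta(x)^{\{-n\}_p}g(e^x)\pmod p\qquad\text{for all }g\in R. \tag{2.3}$$

The cases $h=0$ and $g=1$ recover Fleck's theorem and (1.1). The proof rests on two lemmas.

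**Lemma 2.1.** *If $g\in R$ and $g(1)=0$, then*
$$\langle(1-X)^{j(p-1)}g\rangle=(-p)^j\langle U^jg\rangle\qquad\text{for all }j\in\mathbb N, \tag{2.4}$$
*and*
$$\langle g\rangle\equiv[x^{p-1}]\,e^{-rx}g(e^x)\pmod p. \tag{2.5}$$

*Proof.* Since $X-1$ divides $g$, the product $\Phi g$ is a multiple of $X^p-1$. Hence $(1-X)^{p-1}g\equiv-pUg\pmod{X^p-1}$ by (2.1). Iterating gives (2.4).

Write $g=\sum_ka_kX^k$, so that $\sum_ka_k=0$. By the theorems of Fermat and Wilson,
$$[x^{p-1}]\,e^{-rx}g(e^x)=\sum_ka_k\frac{(k-r)^{p-1}}{(p-1)!}\equiv-\sum_{k\not\equiv r\ (\mathrm{mod}\ p)}a_k=\langle g\rangle\pmod p.\qquad\square$$

The series in $\mathbb Q[[x]]$ whose coefficients of $1,x,\ldots,x^{p-2}$ lie in $\mathbb Z_{(p)}$ form a ring. It contains $e^{cx}$ for $c\in\mathbb Z_{(p)}$. It contains $(e^x-1)/x$, which has constant term $1$, and therefore also its inverse $\beta(x)$. For two series in this ring we write $a\approx b$ if they have the same image in $\mathbb F_p[x]/(x^{p-1})$. This relation respects sums and products.

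**Lemma 2.2.** *We have $U(e^x)\approx\beta(x)$ and $\beta(x)^p\approx1$.*

*Proof.* By (2.1),
$$U(e^x)=\beta(x)\,\frac{e^{px}-1}{px}-\frac{(1-e^x)^{p-1}}{p}.$$
The last term is a multiple of $x^{p-1}$, and $(e^{px}-1)/(px)=\sum_{k\geqslant0}(px)^k/(k+1)!\approx1$. This proves the first assertion. The second holds because $(1+xy)^p=1+x^py^p=1$ for every $y\in\mathbb F_p[x]/(x^{p-1})$. $\square$

*Proof of Theorem 2.1.* First let $n>0$. Then $n=n_*+(p-1)q$ with $q=\lfloor(n-1)/(p-1)\rfloor$ and $n_*\geqslant1$. Take
$$f_n=(1-X)^{n_*}U^q .$$
Formula (2.2) is (2.4) with $g=(1-X)^{n_*}$ and $j=q+h$.

Next, use (2.5), the identity $1-e^x=-x/\beta(x)$, and Lemma 2.2. As $n^*\leqslant p-2$, we obtain
$$
\begin{aligned}
\langle f_ng\rangle&\equiv[x^{p-1}]\,e^{-rx}(1-e^x)^{n_*}U(e^x)^qg(e^x)\\
&=(-1)^{n_*}[x^{n^*}]\,e^{-rx}\beta(x)^{-n_*}U(e^x)^qg(e^x)\\
&\equiv(-1)^{n^*}[x^{n^*}]\,e^{-rx}\beta(x)^{q-n_*}g(e^x)\pmod p .
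\end{aligned}
$$
This gives (2.3), since $q-n_*\equiv-n\pmod p$ and $\beta(x)^p\approx1$.

For $n=0$ take $f_0=\Phi-p$. Every $g\in R$ satisfies $\langle\Phi g\rangle=g(1)$, so $\langle f_0g\rangle=g(1)-p\langle g\rangle$. This proves (2.3), and shows that $\langle f_0\rangle=1-pC_p(0,r)=F_p(0,r)$. For $h\geqslant1$,
$$\langle f_0U^h\rangle=1-p\langle U^h\rangle=\langle(\Phi-pU)U^{h-1}\rangle=\langle f_{p-1}U^{h-1}\rangle=F_p((p-1)h,r)$$
by the case $n=p-1$. $\square$

## 3. Proofs of Theorem 1.1 and Lemma 1.1

*Proof of Theorem 1.1.* If $p=2$, then $F_2(n,r)=(-1)^{n+r-1}$ and $n^*=0$ for all $n\in\mathbb N$, so all three members of (1.2) vanish. Let $p$ be odd. Interchanging $m$ and $n$ changes no member of (1.2). We may therefore write $m=n+(p-1)h$ with $h>0$ and $p\mid h$.

Put
$$W=X^{-(p-1)/2}U-1\in\mathbb Z[X,X^{-1}].$$
Then $W(1)=0$, and the symmetry $W(X)=W(1/X)$ forces $W'(1)=0$. Thus $(1-X)^2$ divides $W$. Since $p\mid h$, we have $U^h\equiv(1+W)^h\pmod{X^p-1}$. So (2.2) and the binomial theorem give
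$$\frac{F_p(m,r)-F_p(n,r)}{h}=\sum_{k=1}^h\binom{h-1}{k-1}\frac{\langle f_nW^k\rangle}{k}. \tag{3.1}$$

Suppose that $k\geqslant p$, and let $j=\lfloor k/p\rfloor\geqslant1$. Then $(1-X)^{2j(p-1)}$ divides $W^k$, so $p^{2j}$ divides $\langle f_nW^k\rangle$ by (2.4). On the other hand $\operatorname{ord}_p(k)\leqslant j$, since $k<p(j+1)\leqslant p^{j+1}$. Hence the $k$th term of (3.1) is $0$ modulo $p$.

For $k<p$ we have $\binom{h-1}{k-1}\equiv(-1)^{k-1}\pmod p$. Dividing (3.1) by $p-1$, we conclude that
$$\frac{F_p(m,r)-F_p(n,r)}{m-n}\equiv\langle f_nG\rangle\pmod p,\qquad\text{where }G=\sum_{k=1}^{p-1}\frac{(-W)^k}{k}\in R. \tag{3.2}$$

Lemma 2.2 and $e^{-px/2}\approx1$ show that $W(e^x)\approx w$, where $w=e^{x/2}\beta(x)-1$. As $x$ divides $w$, the series $\sum_{k=1}^{p-1}(-w)^k/k$ and $-\log(1+w)$ agree modulo $x^p$. Therefore $G(e^x)\approx L(x)$, where
$$L(x):=-\log\bigl(e^{x/2}\beta(x)\bigr)=\sum_{k\geqslant2}\frac{B_k}{k}\cdot\frac{x^k}{k!}. \tag{3.3}$$
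(Both series in (3.3) vanish at $0$ and have derivative $(\beta(x)-1+x/2)/x$.) Now (3.2) and (2.3) yield
$$\frac{F_p(m,r)-F_p(n,r)}{m-n}\equiv(-1)^{n^*}[x^{n^*}]\,e^{-rx}\beta(x)^\mu L(x)\pmod p. \tag{3.4}$$

The two lines of (1.2) are two ways of extracting this coefficient. Multiplying $e^{-rx}\beta(x)^\mu$ by $L(x)$ gives the first line. Multiplying $e^{-rx}$ by $\beta(x)^\mu L(x)$ instead, we find that the right side of (3.4) equals
$$\frac1{n^*!}\sum_{1<k\leqslant n^*}(-1)^k\binom{n^*}{k}r^{n^*-k}\sum_{1<j\leqslant k}\binom kj\frac{B_j}{j}B^{(\mu)}_{k-j}.$$
This gives the second line, because $1/n^*!\equiv(-1)^{n_*-1}n_*!\pmod p$ by Wilson's theorem, and
$$(-1)^k\binom{n^*}{k}=\binom{n_*+k-p}{k}\equiv\binom{n_*+k}{n_*}\pmod p\qquad(0\leqslant k<p).\qquad\square$$

*Remark 3.1.* For $p=5$ we have $U=X-X^2+X^3$ and $W=(1-X)^2/X$. Take $n=2$, $m=22$ and $r=0$. Then $F_5(2,0)=1$ and $F_5(22,0)=450000/(-5)^5=-144$. The two sides of (3.4) are $-29/4$ and $1/24$, and both are congruent to $-1$ modulo $5$.

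*Proof of Lemma 1.1.* The hypothesis implies that $p$ is odd and $n>0$. Take $r=0$, and let $a>0$ be a primitive root modulo $p$. Write $1-X^a=(1-X)(a+Y)$ with $Y\in(1-X)\mathbb Z[X]$. The substitution $X\mapsto X^a$ preserves $\langle\cdot\rangle$, so
$$C_p(n,0)=\langle(1-X)^n(a+Y)^n\rangle .$$
By (2.4) this says that $F_p(n,0)=\langle f_n(a+Y)^n\rangle$, with $f_n$ as constructed in the proof of Theorem 2.1. Consequently
$$(1-a^n)\frac{F_p(n,0)}{n}=\sum_{k=1}^n\binom{n-1}{k-1}a^{n-k}\frac{\langle f_nY^k\rangle}{k}.$$
Each term lies in $\mathbb Z_{(p)}$, since $p^{\lfloor k/p\rfloor}$ divides $\langle f_nY^k\rangle$ by (2.4), while $\operatorname{ord}_p(k)\leqslant\lfloor k/p\rfloor$. Finally, $p\nmid1-a^n$ because $p-1\nmid n$. $\square$
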